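\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fG}{\mathsf G}
\newcommand{\fH}{\mathsf H}
\newcommand{\fK}{\mathsf K}
\newcommand{\fL}{\mathsf L}
\newcommand{\fN}{\mathsf N}
\newcommand{\fS}{\mathsf S}
\newcommand{\fT}{\mathsf T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}

\title{The local Myers-Steenrod Theorem for arbitrary distances}
\author{Claude}
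\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for any distance on a topological $n$-manifold, the local isometries close to the identity form a local Lie group. When the Hausdorff dimension is at least $n+2$, we rely on the recent solution of the Hilbert-Smith conjecture. Independently of it, we prove that locally compact, locally connected, locally homogeneous metric spaces are real analytic manifolds if their dimension is finite, and are locally inverse limits of such manifolds in general. This answers a question of Lebedeva and Nepechiy.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to describe the local isometries of a manifold whose distance has no regularity at all. Our main result is the following

\begin{thmint}\label{A}
Let $M$ be a topological $n$-manifold, $d$ a distance inducing its topology and $p\in M$. There is an effective local Lie group $\fG$ of isometries of $(M,d,p)$, with $\dim\fG\le n(n+1)/2$, which contains all local isometries close to the identity, in the following sense. If $U$ is a neighborhood of $p$ and $f_i:U\to M$ are distance preserving maps converging uniformly to the inclusion, then for large $i$ the map $f_i$ agrees near $p$ with some $a_i\in\fG$, and $a_i\to e$.

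Consequently, every effective local topological group of isometries of $(M,d,p)$ acts through a continuous injective local homomorphism into $\fG$, and it is a local Lie group if it is locally compact.
\end{thmint}

In this generality Theorem \ref{A} implies the Hilbert-Smith conjecture (Remark \ref{converse}), and our proof quotes the solution of that conjecture from the recent preprint \cite{OAI}. The preprint is not needed if $(M,d)$ has Hausdorff dimension less than $n+2$, which covers all continuous Riemannian and Finsler metrics. Nor is it needed if $n\le3$, if $(M,d)$ is locally homogeneous, or for Theorems \ref{B} and \ref{C} below.

\smallskip
Let us compare Theorem \ref{A} with earlier work. Myers and Steenrod \cite{MS} proved that the isometry group of a $\cC^2$-Riemannian manifold is a Lie group, and asked for a local version. The closest results we know of are the following.
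\begin{itemize}
\item[(P)] \emph{On a pointed $\cC^{k,\alpha}$-Riemannian manifold with $k+\alpha>0$, effective locally compact local groups of isometries are local Lie groups} (Pediconi \cite{Ped}).
\item[(LN)] \emph{On a locally homogeneous $\cC^0$-Riemannian manifold, the local isometries near the identity form a local Lie group, and the metric is real analytic in suitable charts} (Lebedeva and Nepechiy \cite{LN}; see \cite{HN} for RCD spaces).
\end{itemize}
Theorem \ref{A} removes the regularity assumptions from (P) and from the first assertion of (LN). It also removes the homogeneity from the latter, and this is the main difficulty. Composing local isometries shrinks their domains, so it is not clear that they form a locally compact local group. Neither Goldbring's solution of the local Hilbert fifth problem \cite{Go} nor the Hilbert-Smith conjecture provides such a local group. In (P) it is given by hypothesis, while in (LN) it is obtained from transitivity.

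\smallskip
Our method also applies to spaces which are not assumed to be manifolds. A metric space is \emph{locally homogeneous} if its local isometries act transitively on it.

\begin{thmint}\label{B}
Let $(X,d)$ be a connected, locally connected, locally compact, locally homogeneous metric space of finite topological dimension. Then $X$ is a real analytic manifold, and all local isometries of $d$ are analytic and preserve one analytic Riemannian metric. The conclusion of Theorem \ref{A} holds, with $\fG$ transitive. If $d$ is a length distance, it is the sub-Finsler distance of a normed analytic subbundle of $TX$ which is invariant under local isometries.
\end{thmint}

Solenoids and the infinite dimensional torus show that neither local connectedness nor finite dimension can be dropped. In arbitrary dimension we obtain

\begin{thmint}\label{C}
Let $(X,d)$ be a connected, locally connected, locally compact, locally homogeneous metric space and $p\in X$. Then an effective locally compact local group of isometries acts transitively on $(X,d,p)$. Moreover, there are an open neighborhood $\Omega$ of $p$ and compact groups $\fN_1\supset\fN_2\supset\cdots$ of isometries of $\Omega$ such that the metric quotients $\Omega/\fN_i$ are manifolds as in Theorem \ref{B} and $\Omega$ is their inverse limit. If $d$ is a length distance, these quotients are locally isometric to sub-Finsler manifolds.
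\end{thmint}

For globally homogeneous spaces, such results are due to Montgomery and Zippin \cite{MZ} and Berestovskii \cite{Be1,Be2}. Lebedeva and Nepechiy \cite[Sec 1]{LN} asked for a corresponding description of locally homogeneous, locally compact length spaces, as a metric version of the Bing-Borsuk conjecture. Theorems \ref{B} and \ref{C} provide it. A related theorem of \'Alvarez L\'opez and Candel \cite{AC} treats compactly generated equicontinuous pseudogroups, assuming unique continuation. Here compact generation is not assumed and unique continuation is proved (Proposition \ref{UChom}).

\smallskip
Sections \ref{sec:metric} and \ref{sec:groups} contain preliminaries. In Section \ref{sec:paths} we construct a local Lie group containing all short paths of local isometries, by adapting a dimension argument of Gleason and Palais \cite{GP} (see also \cite{BZ}). Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. The escape times of Section \ref{sec:A} and the trapping lemma of Section \ref{sec:C} are modeled on the work of Gleason and Yamabe, as presented in \cite{Tao}.

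\section{Metric spaces and local isometries}\label{sec:metric}

\subsection{Notation}
By a \emph{space} we mean a connected, locally connected, locally compact metric space $(X,d)$. It is separable and locally path connected. Manifolds are connected and have no boundary. A \emph{local isometry} is a distance preserving bijection between open subsets of $X$.

We write $\dim$ for the covering dimension and $\check H$ for integral \v Cech cohomology. We use the following facts on compact metric spaces \cite{HW}.
\begin{itemize}
\item[(D1)] A finite union of closed sets of dimension at most $m$ has dimension at most $m$.
\item[(D2)] If the fibers of a continuous map $A\to A'$ have dimension at most $k$, then $\dim A\le\dim A'+k$.
\item[(D3)] If $\dim C=m<\infty$, then $m$ is the largest integer such that $\check H^m(C,A)\ne0$ for some closed $A\subset C$.
\end{itemize}
By the Hahn-Mazurkiewicz Theorem, a continuous image of a square in a metric space is the image of a path, and it is locally path connected.

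Since balls need not be connected, we introduce the auxiliary distance
$$\delta(x,y):=\inf\{\operatorname{diam}_d C:\ C\subset X\text{ connected},\ x,y\in C\}\ \ge d(x,y).$$
It induces the topology of $X$ and its open balls are connected. \emph{From now on, $B(x,r)$ is the open $\delta$-ball, and displacements and neighborhoods are measured with $\delta$.} If a local isometry $f$ maps the $d$-ball of radius $3r$ at $x$ onto the one at $f(x)$, then it restricts to a bijection $B(x,r)\to B(f(x),r)$ which preserves both $d$ and $\delta$. By an \emph{isometry between balls} we mean a bijection preserving both distances and the centers.

\subsection{Isometries between balls}
Fix $p\in X$ and $R>0$ such that $B(p,10R)$ is relatively compact. We set
$$|f|:=\delta(p,f(p)),\qquad \|f\|_s:=\sup_{x\in B(p,s)}\delta(x,f(x)).$$
For $0<r\le R$, let $\cI_r$ be the set of isometries $f:B(p,r)\to B(f(p),r)$ with $|f|\le R$, with the topology of uniform convergence. The Arzel\`a-Ascoli Theorem, applied to the maps and to their inverses, shows that $\cI_r$ is compact. Its elements fixing $p$ form a compact group $\fK_r$, with unit $e$. This group acts freely on $\cI_r$ from the right, and its orbits are the fibers of $f\mapsto f(p)$.

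We say that $X$ has \emph{unique continuation} if
\begin{itemize}
\item[(UC)] two local isometries with the same connected domain are equal as soon as they agree on a nonempty open set.
\end{itemize}
It suffices to check the following condition.
\begin{itemize}
\item[(UC$'$)] Let $h$ be an isometry of a small ball $B(x,r)$ onto itself and $J$ the interior of its fixed set. If $x\in\bar J$, then $x\in J$.
\end{itemize}
Indeed, applying (UC$'$) to $g^{-1}f$ shows that the interior of $\{f=g\}$ is closed in the common domain of $f$ and $g$.

Assume (UC). For $s<r$ the restriction $\cI_r\to\cI_s$ is then injective, hence an embedding. We identify maps with their germs at $p$ and write $\cI_r\subset\cI_s$. For $f,f'\in\cI_r$ and $g\in\cI_s$ we have $|fg|\le|f|+|g|$ and
\begin{equation}\label{prod}
fg\in\cI_{\min\{s,\,r-|g|\}},\qquad f^{-1}\in\cI_{r-|f|},\qquad f^{-1}f'\in\cI_{r-\delta(f(p),f'(p))},
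\end{equation}
provided that the radii are positive and $|fg|\le R$. These operations are continuous. They are actual compositions of maps on the indicated balls, so the group identities hold as long as the successive images of $p$ stay in those balls. By induction, the loss of radius does not accumulate along a product which keeps $p$ close to itself. Namely, if $\lambda<r$, then
\begin{equation}\label{noloss}
g_1,\dots,g_k\in\cI_r,\quad |g_j\cdots g_1|\le\lambda\ \text{ for all }j\le k\quad\Longrightarrow\quad g_k\cdots g_1\in\cI_{r-\lambda},
\end{equation}
and this product is the actual composition on $B(p,r-\lambda)$.

\section{Groups of transformations}\label{sec:groups}

\subsection{Compact groups}
All representations are finite dimensional and unitary. We use the following standard facts on a compact metrizable group $\fK$ \cite{MZ,Br}. It has countably many representations up to equivalence, and a closed subgroup is determined by its images under them. There are closed normal subgroups $\fK=\fN_0\supset\fN_1\supset\cdots$ with Lie quotients and trivial intersection. One-parameter subgroups of $\fK/\fN_i$ lift to $\fK$.

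A proper closed subgroup of a compact Lie group has smaller dimension or fewer components. In particular, decreasing sequences of closed subgroups stabilize. A nontrivial compact Lie group has an element of prime order.

\begin{theorem}[Newman; see \cite{Dr}]\label{newman}
\leavevmode
\begin{itemize}
\item[a)] The fixed set of a homeomorphism of prime order of a manifold has empty interior.
\item[b)] Let $V\subset\mathbb R^n$ be a bounded connected open set containing a Euclidean ball of radius $\rho$. A homeomorphism of prime order of $\bar V$ preserving $V$ has an orbit of Euclidean diameter at least $\rho$.
\end{itemize}
\end{theorem}

\begin{theorem}[Hilbert-Smith conjecture, \cite{OAI}]\label{HS}
A second countable locally compact group acting continuously and effectively on a topological manifold is a Lie group.
\end{theorem}

We use Theorem \ref{HS} only to know that a manifold $(M,d)$ satisfies the following condition.
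\begin{itemize}
\item[(L)] Every compact group acting continuously, effectively and isometrically on a connected open subset of $M$ is a Lie group.
\end{itemize}

\begin{rem}\label{Lcases}
For $n\le3$, condition (L) follows from \cite{MZ,Par}. If $(M,d)$ has Hausdorff dimension less than $n+2$, it follows from the argument of Repov\v s and \v S\v cepin \cite{RS}. Indeed, if (L) fails, then by the classical reduction (see \cite[Sec 1]{Par}) some group $\mathbb Z_q$ of $q$-adic integers acts effectively and isometrically on a connected open set $V$. By Yang \cite{Ya}, $V/\mathbb Z_q$ has cohomological dimension $n+2$, hence Hausdorff dimension at least $n+2$. But it is a $1$-Lipschitz image of $V$.
\end{rem}

\subsection{Local groups}
We follow \cite[Sec 3]{Ped} for local topological groups, their restrictions and their local homomorphisms. We pass to restrictions freely. In particular, a \emph{local Lie group} is regarded as a symmetric open neighborhood of the unit in a Lie group.

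A \emph{local group of isometries of $(X,d,p)$} is a local topological group $\fG$ with a continuous local action, defined near $(e,p)\in\fG\times X$, by distance preserving maps. This includes the actions in \cite{Ped}: their maps preserve lengths and are locally inverted by the inverse elements, so near $e$ they preserve distances on a fixed ball. The action is \emph{effective} if only $e$ acts trivially near $p$. It is \emph{transitive} if $\cU(p)$ is a neighborhood of $p$ for every neighborhood $\cU$ of $e$.

\begin{theorem}\label{H5}
Let $\fG$ be a metrizable locally compact local group.
\begin{itemize}
\item[a)] Some restriction of $\fG$ is a restriction of a locally compact group which has a decreasing sequence of compact normal subgroups with Lie quotients and trivial intersection.
\item[b)] If $\fG$ has no small subgroups, or if it is locally connected and finite dimensional, then it is a local Lie group.
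\end{itemize}
\end{theorem}

This combines the globalization theorem of van den Dries and Goldbring \cite{DG}, which rests on \cite{Go}, with the corresponding theorems for groups \cite[Ch IV]{MZ}. We also need the usual chart on a local factor space (cf.\ \cite[Sec 6]{Ped}).

\begin{lemma}\label{chart}
Let a local Lie group $\fG$, with Lie algebra $\mg$, act transitively on $(X,d,p)$. Let $\mh$ be the Lie algebra of the stabilizer of $p$ and $\mg=\mm\oplus\mh$ a linear splitting. Then $Y\mapsto\exp(Y)(p)$ is a homeomorphism from a neighborhood of $0\in\mm$ onto a neighborhood of $p$. In this chart the action is analytic near $(e,p)$.
\end{lemma}

\begin{proof}
The stabilizer is a closed sub-local group, so near $e$ it is a local Lie subgroup. The map $(Y,Y')\mapsto\exp(Y)\exp(Y')$ gives analytic coordinates $\mm\times\mh$ on $\fG$ near $e$. Hence $Y\mapsto\exp(Y)(p)$ is injective on a small compact ball, and its image is a neighborhood of $p$ by transitivity. The action is given by the product of $\fG$ followed by the first coordinate.
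\end{proof}

\section{Paths of local isometries}\label{sec:paths}

In this section $X$ is a space of dimension $n<\infty$ which satisfies (UC). We first extend to this setting a classical bound for compact groups acting on manifolds \cite[Ch VI]{MZ}. It always applies with $k=n$.

\begin{lemma}\label{dim}
If the orbits of the identity component of $\fK_r$ in $B(p,r)$ have dimension at most $k$, then $\dim\cI_r\le n+k(k+1)/2$.
\end{lemma}

\begin{proof}
Let $\fK$ be this component, let $\fN_i\subset\fK$ be as in Section \ref{sec:groups}, and put $\kappa:=k(k+1)/2$. Fix $x\in B(p,r)$, with stabilizer $\fH\subset\fK$. By lifting one-parameter subgroups, we can lift a small coordinate cube of the manifold $\fK/\fH\fN_i$ to the orbit $\fK/\fH$. So this manifold has dimension at most $k$. Let $\fL_i$ be the kernel of the action of $\fK$ on it. The compact Lie group $\fK/\fL_i$ preserves a Riemannian metric there, whence $\dim\fK/\fL_i\le\kappa$.

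The $\fL_i$ decrease, so these dimensions are constant from some index $j$ on. Then $\fL_j/\fL_i$ is finite for $i\ge j$, and the identity component of $\fL_j$ lies in $\bigcap_i\fH\fN_i=\fH$.

Thus each point of $B(p,r)$ is fixed by the identity component $\fL^0$ of a closed normal subgroup $\fL$ such that $\fK/\fL$ is a Lie group of dimension at most $\kappa$. There are countably many such $\fL$, since each is the kernel of a representation. By Baire's Theorem some $\fL^0$ fixes a nonempty open set pointwise, and by (UC) it is trivial. Now apply (D2) to $\fK\to\fK/\fL$, to $\fK_r\to\fK_r/\fK$ and to $f\mapsto f(p)$.
\end{proof}

\begin{prop}\label{paths}
There are $r_1\in(0,R/4]$ and a local Lie group $\fG\subset\cI_{r_1}$, with the induced topology and the operations \eqref{prod}, having the following property. For every $s\le r_1$ and every neighborhood $\cU$ of $e$ in $\fG$, there is a neighborhood $W$ of $e$ in $\cI_s$ such that all paths in $W$ starting at $e$ lie in $\cU$.
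\end{prop}

\begin{proof}
Let $m$ be the largest dimension of the image of a path in any of the spaces $\cI_r$. It is finite by Lemma \ref{dim}. Choose $r_1$ and a path in $\cI_{4r_1}$ which realizes it. By (D1), we may assume that $f(p)$ varies by less than $r_1/10$ along the path. Multiplying on the left by the inverse of its initial point, we obtain a path starting at $e$ whose image $C\subset\cI_{3r_1}$ has dimension $m$ and satisfies $|c|\le r_1/10$ for $c\in C$. The set
$$Z:=C^{-1}C\subset\cI_{2r_1}$$
is compact, symmetric, locally path connected and finite dimensional.

\emph{Claim. For every $s\le r_1$ there is a neighborhood $W$ of $e$ in $\cI_s$ such that all paths in $W$ starting at $e$ lie in $Z$.}

By (D3) there are a closed set $A\subset C$ and a nonzero $\alpha\in\check H^m(C,A)$. By continuity of \v Cech cohomology, $\alpha$ is the restriction of some $\alpha'\in\check H^m(C,C\cap A')$, where $A'$ is a closed neighborhood of $A$ in $\cI_s$. Choose $W$ so that $CW\subset\cI_s$ and $AW\subset A'$.

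Let $\beta:[0,1]\to W$ be a path with $\beta(0)=e$. It suffices to show that $C\beta(1)$ meets $C$, for then $\beta(1)\in Z$. Suppose it does not, and put
$$D:=C\,\beta([0,1]),\qquad E:=(D\cap A')\cup C\beta(1).$$
Then $C\cap E=C\cap A'$, so by excision $\alpha'$ is a class in $\check H^m(C\cup E,E)$. Since $D$ is an image of a square, $\dim D\le m$ and $\check H^{m+1}(D,C\cup E)=0$. Hence $\alpha'$ extends to a class $\tilde\alpha\in\check H^m(D,E)$. The maps
$$h_t:(C,A)\to(D,E),\qquad h_t(c):=c\beta(t),$$
form a homotopy. But $h_0^*\tilde\alpha=\alpha\neq0$, while $h_1^*\tilde\alpha=0$ because $h_1(C)\subset E$. This proves the Claim.

Take $W$ for $s=r_1$, and a path connected neighborhood $Z'$ of $e$ in $Z$ with $Z'Z'\subset W$. The set $Z'Z'$ is path connected, so it lies in $Z$. Therefore a symmetric open neighborhood of $e$ in $Z$, contained in $Z'$, is a local topological group. By Theorem \ref{H5}(b), a restriction $\fG$ of it is a local Lie group. Finally, $Z$ carries the topology induced by each $\cI_s$, so in the Claim we may require $W\cap Z\subset\cU$.
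\end{proof}

The action of $\fG$ is effective, because its elements are germs. We denote its Lie algebra by $\mg$ and fix a norm on it. The next lemma says that $\fG$ is normalized even by isometries with a much smaller domain.

\begin{lemma}\label{Ad}
Let $s\le r_1$ and $P:=\{f\in\cI_s:|f|\le s/4\}$. There is a continuous map $\Ad:P\to\operatorname{End}(\mg)$ such that
$$f\exp(Y)f^{-1}=\exp(\Ad(f)Y)$$
for all $f\in P$ and all $Y$ in a fixed neighborhood of $0\in\mg$.
\end{lemma}

\begin{proof}
For $f\in P$ and $a\in\fG$ near $e$, the map $(f,a)\mapsto faf^{-1}\in\cI_{s/2}$ is continuous, and it sends $P\times\{e\}$ to $e$. By compactness of $P$ and Proposition \ref{paths}, it sends $P\times\cU$ into an exponential chart of $\fG$ when $\cU$ is a small connected neighborhood of $e$. For fixed $f$ it is a continuous local homomorphism of $\fG$, hence smooth. Let $\Ad(f)$ be its differential. The formula $\Ad(f)Y=\log(f\exp(Y)f^{-1})$ gives continuity.
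\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

In view of Theorem \ref{HS} and Remark \ref{Lcases}, we have to prove the following statement.

\begin{theorem}\label{AL}
The conclusions of Theorem \ref{A} hold whenever $(M,d)$ satisfies {\rm(L)}.
\end{theorem}

Throughout this section we assume (L) and $n\geq 1$. We choose $R$ so that the closure of $B(p,10R)$ is a compact subset of a chart. Part (a) of the next lemma is proved as in \cite[Sec 3]{LN}.

\begin{lemma}\label{NSS}
\leavevmode
\begin{itemize}
\item[a)] $M$ satisfies {\rm(UC)}.
\item[b)] For each $s\le R/2$ there is $\e\in(0,s)$ such that $e$ is the only $g\in\cI_{2s}$ with $\|g^j\|_s\le\e$ for all $j\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $h$ be as in (UC$'$). The closed group generated by $h$ is compact, hence a Lie group, and it fixes $J\ne\emptyset$ pointwise. It is trivial by Theorem \ref{newman}(a).

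b) Let $g\ne e$ satisfy these inequalities for some $\e<s$. The closure $O$ of $\{g^j(p):j\ge0\}$ is compact and $g$ maps it isometrically into itself, so $g(O)=O$. Hence $g$ preserves the connected open set
$$V:=\{x:\delta(x,O)<s\}=\bigcup_{j\ge0}g^j(B(p,s)),$$
whose closure lies in $B(p,2s)$. The closed group of isometries of $\bar V$ generated by $g$ is compact and preserves $O$, hence $V$. By the second description of $V$, it moves every point by at most $\e$. By (L) it contains an element of prime order. Now $V\supset B(p,s)$ contains a Euclidean ball independent of $g$, and the chart is uniformly continuous on $B(p,10R)$. So Theorem \ref{newman}(b) bounds $\e$ from below, independently of $g$.
\end{proof}

We may thus take $r_1$ and $\fG$ from Proposition \ref{paths}. The main step is to show that $\fG$ contains all small isometries, and not only those which can be reached by paths.

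\begin{prop}\label{all}
For every $r\le r_1/2$, the set $\fG$ is a neighborhood of $e$ in $\cI_r$.
\end{prop}

\begin{proof}
Put $s:=r/4$ and $\|\cdot\|:=\|\cdot\|_s$. Let $\cB\subset\mg$ be a closed ball at $0$, so small that $\exp$ embeds $2\cB$ into $\{a\in\fG:|a|\le s\}$. Choose $\e<s/100$ as in Lemma \ref{NSS}(b), and so small that all paths in $\{f\in\cI_{2s}:\|f\|\le\e\}$ starting at $e$ lie in $\exp(\cB)$. Define the \emph{escape time} of $g\in\cI_r$ by
$$T(g):=\sup\{k\ge0:\ \|g^j\|\le\e\text{ for }0\le j\le k\}.$$
By \eqref{noloss}, $g^j\in\cI_{2s}$ for $j\le T(g)$. The sets $\{T\ge k\}$ are decreasing compact neighborhoods of $e$ in $\cI_r$, with intersection $\{e\}$.

Suppose that $f_i\to e$ in $\cI_r$ and $f_i\notin\fG$. For large $i$, the set $E_i:=\exp(\cB)f_i$ is a compact subset of $\cI_r\setminus\{e\}$. So $T$ attains a finite maximum $T_i$ on $E_i$, say at $g_i=\exp(Y_i)f_i$. Since $T_i\ge T(f_i)\to\infty$, we get $g_i\to e$ and then $Y_i\to0$. We will find an element of $E_i$ with a larger escape time.

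\emph{Step 1: the powers of $g_i$ approach a one-parameter subgroup of $\fG$.} Let $k_i\geq0$ satisfy $k_i/T_i\to0$, and let $h\in\cI_{2s}$ be a limit point of $g_i^{k_i}$. Each $h^j$ is a limit point of $g_i^{jk_i}$, so $\|h^j\|\le\e$ and $h=e$. Thus $g_i^{k_i}\to e$.

For $j+k\le T_i$, the uniform distance on $B(p,s)$ between $g_i^{j+k}$ and $g_i^j$ equals $\|g_i^k\|$. Hence the maps $t\mapsto g_i^{\lfloor tT_i\rfloor}$ are asymptotically equicontinuous on $[0,1]$. Along a subsequence they converge uniformly to a path $\varphi$ in $\cI_{2s}$, with
$$\varphi(0)=e,\qquad\|\varphi(t)\|\le\e,\qquad\varphi(t+t')=\varphi(t)\varphi(t').$$
By the choice of $\e$, this path lies in $\exp(\cB)$. So $\varphi(t)=\exp(tY)$ for some $Y\in\cB$.

\emph{Step 2: cancelling this motion.} Put $h_i:=\exp(-Y/T_i)\,g_i$. Since $Y_i\to0$, we have $h_i\in E_i$ for large $i$. Using Lemma \ref{Ad}, define
$$a_{i,0}:=e,\qquad a_{i,k+1}:=a_{i,k}\exp\big(-\Ad(g_i^k)Y/T_i\big)\quad(0\le k<T_i).$$
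As $\Ad$ is continuous and $\Ad(\varphi(t))Y=Y$, Step 1 gives $\Ad(g_i^k)Y\to Y$ uniformly in $k\le T_i$. The $a_{i,k}$ are therefore the values at the times $k/T_i$ of the solution of $a^{-1}\dot a=u_i(t)$, $a(0)=e$, where $u_i\to-Y$ uniformly. It follows that $a_{i,\lfloor tT_i\rfloor}\to\exp(-tY)$ uniformly on $[0,1]$.

For large $i$, induction on $k$ gives $h_i^k=a_{i,k}g_i^k$ for $k\le T_i$. Indeed, the right hand sides move $p$ by at most $3\e$, so \eqref{noloss} applies and
$$h_i^{k+1}=h_i^kh_i=a_{i,k}\,g_i^k\exp(-Y/T_i)\,g_i=a_{i,k+1}\,g_i^{k+1}.$$
Consequently $\max_{k\le T_i}\|h_i^k\|\to0$, and also $\|h_i^{T_i+1}\|\le\|h_i\|+\|h_i^{T_i}\|\to0$. So $T(h_i)>T_i$ for large $i$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AL}]
Let $f_i:U\to M$ be as in Theorem \ref{A} and let $D\subset U$ be a closed coordinate disc centered at $p$. By degree theory, $f_i(D)$ contains a fixed neighborhood of $p$ for large $i$. So there is $r\le r_1/2$ such that, for large $i$, the map $f_i$ sends the $d$-ball of radius $3r$ at $p$ onto the one at $f_i(p)$. Then $f_i\to e$ in $\cI_r$, and Proposition \ref{all} applies.

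An $n$-dimensional subset of $M$ has interior points \cite[Ch IV]{HW}. An $n$-dimensional orbit of a closed subgroup of $\fK_{r_1}$ would thus be open and compact, hence equal to $M$. This is impossible, since $p$ is fixed. Lemma \ref{dim} with $k=n-1$ gives $\dim\fG\le n(n+1)/2$.

Finally, let $\fH$ be an effective local group of isometries. As $a\to e$, the action of $a$ converges to the identity uniformly on a compact neighborhood of $p$. By the first part and (UC), taking germs defines a local homomorphism $\fH\to\fG$ which is continuous at $e$, hence near $e$. It is injective near $e$ by effectiveness. So $\fH$ has no small subgroups, and Theorem \ref{H5}(b) applies if $\fH$ is locally compact. (In that case a compact neighborhood of $e$ embeds into $\fG$, so it is metrizable.)
\end{proof}

\begin{rem}\label{converse}
Theorem \ref{A} for all distances implies Theorem \ref{HS}. Indeed, an action of $\mathbb Z_q$ on $M$ preserves some distance, by averaging. By Theorem \ref{A}, each point has a neighborhood fixed pointwise by an open subgroup. Let $\fH$ be such a subgroup, and $J$ the interior of its fixed set. Near a point of $\bar J$, the group $\fH$ acts through a finite quotient, hence trivially by Theorem \ref{newman}(a). So $J=M$ and the action is not effective.
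\end{rem}

\section{Proof of Theorem \ref{B}}\label{sec:B}

Let $X$ be a locally homogeneous space, for the moment of any dimension. We begin with the Baire argument of \cite[Sec 3]{LN}. The compact sets $\{f(p):f\in\cI_{R/j}\}$, $j\geq1$, cover $B(p,R)$. So one of them, say for the radius $r$, has an interior point $f_0(p)$ with $f_0\in\cI_r$. The maps $f_0^{-1}f$ then show that $\{f(p):f\in\cI_{r/2}\}$ is a neighborhood of $p$. After decreasing $R$, we may therefore fix $\eta_0\in(0,R]$ such that
\begin{equation}\label{cover}
B(p,\eta_0)\subset\{f(p):f\in\cI_R\}.
\end{equation}

Newman's Theorem is not available in $X$. We replace it by the classical fact that representations of compact groups cannot be deformed.

\begin{prop}\label{UChom}
Every locally homogeneous space satisfies {\rm(UC)}.
\end{prop}

\begin{proof}
By homogeneity it suffices to check (UC$'$) at $p$. Let $h\in\fK_t$, let $J$ be the interior of its fixed set, and suppose $p\in\bar J$. The closed subgroup $\fH\subset\fK_t$ generated by $h$ fixes $J$ pointwise. Put $B:=B(p,\min\{\eta_0,t/2\})$. Choose a component $J_0$ of $J\cap B$, a point $y_0\in J_0$ and $u\in(0,t/2]$ with $B(y_0,u)\subset J$.

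Let $P:=\{f\in\cI_R:f(p)\in J_0\}$. For $f\in P$, the group $\fH$ preserves $B(f(p),u)$, so we have a homomorphism
$$c_f:\fH\to\fK_u,\qquad c_f(k):=f^{-1}kf|_{B(p,u)},$$
which is jointly continuous in $(f,k)$. Let $\pi$ be a representation of $\fK_u$. The dimension of the space of vectors fixed by $\pi\circ c_f$ is
$$\int_{\fH}\operatorname{tr}\pi(c_f(k))\,dk ,$$
so it is continuous in $f$. It depends only on $f(p)$, since two elements of $P$ with the same value at $p$ differ by an element of $\fK_R$ and give conjugate homomorphisms. By \eqref{cover} and the compactness of $\cI_R$, the map $P\to J_0$ is a closed surjection. We therefore get a continuous integer valued function on the connected set $J_0$. Its value at $y_0$ is $\dim\pi$, because there $c_f$ is trivial.

It follows that $\pi\circ c_f$ is trivial for all $\pi$ and all $f\in P$. Hence every $c_f$ is trivial, that is, $B(y,u)\subset J$ for every $y\in J_0$. So the open set $J_0$ is also closed in $B$. We conclude that $J_0=B$ and $p\in J$.
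\end{proof}

For the rest of this section we assume $\dim X<\infty$, and $\fG$ is given by Proposition \ref{paths}.

\begin{lemma}
$\fG$ is transitive.
\end{lemma}

\begin{proof}
Let $\fN_i\subset\fK_R$ be as in Section \ref{sec:groups}. Each projection $\cI_R/\fN_{i+1}\to\cI_R/\fN_i$ is the orbit map of a free action of a compact Lie group, hence a fiber bundle \cite[Ch II, Sec 5]{Br}. The inverse limit of these spaces is $\cI_R$, and $\cI_R/\fN_0$ is the right hand side of \eqref{cover}. So every path in $B(p,\eta_0)$ starting at $p$ lifts to a path in $\cI_R$ starting at $e$.

Suppose that $x_j\to p$ and $x_j\notin\cU(p)$, for some neighborhood $\cU\subset\fG$ of $e$. As $X$ is locally path connected, after passing to a subsequence there is a path $\gamma$ in $B(p,\eta_0)$ with $\gamma(0)=p$ and $\gamma(1/j)=x_j$. By Proposition \ref{paths}, an initial segment of its lift lies in $\cU$. This is a contradiction.
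\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lemma \ref{chart} gives a chart around $p$. For any $s\le r_1$ and $k\in\fK_s$, Lemma \ref{Ad} gives
\begin{equation}\label{isotropy}
k\big(\exp(Y)(p)\big)=\exp(\Ad(k)Y)(p)\qquad\text{for small }Y\in\mg,
\end{equation}
so $k$ is analytic near $p$. If the chart is small, any local isometry between open subsets of it is locally of the form $bka^{-1}$, with $a,b\in\fG$ near $e$ and $k$ in some $\fK_s$. Hence it is analytic. Transporting the chart by local isometries, we get an analytic atlas of $X$ in which all local isometries are analytic.

By \eqref{isotropy}, each compact group $\fK_s$ acts continuously on $T_pX=\mg/\mh$. The spaces of $\fK_s$-invariant symmetric bilinear forms decrease as $s\downarrow0$, so they stabilize, and each contains a positive definite form. Thus one scalar product is invariant under all $\fK_s$. Transporting it yields a Riemannian metric $\mathbf g$ preserved by all local isometries. It is analytic because the action of $\fG$ is. The classical Myers-Steenrod Theorem for $\mathbf g$ now gives (L), and Theorem \ref{AL} applies.

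Suppose finally that $d$ is a length distance. We follow Berestovskii's approach to the global case \cite{Be1}. Let $a_i=\exp(t_iY_i)$, with $t_i\downarrow0$ and $Y_i\to Y$ in $\mg$. For small $t>0$ we have $a_i^{\lfloor t/t_i\rfloor}\to\exp(tY)$, so the triangle inequality gives
\begin{equation}\label{liminf}
\frac{d(p,\exp(tY)(p))}{t}\le\liminf_{i\to\infty}\frac{d(p,a_i(p))}{t_i}.
\end{equation}
Taking $Y_i=Y$, we see that the left hand side has a limit $F(Y)\in[0,\infty]$ as $t\downarrow0$, which is also its supremum. The function $F$ is absolutely homogeneous and vanishes exactly on $\mh$. Taking $a_i=\exp(t_iY)\exp(t_iY')$ shows that it is subadditive. So it descends to $T_pX$, and it is a norm on the subspace $\Delta_p$ where it is finite. By \eqref{isotropy} it is invariant under every $\fK_s$. Transporting it gives an invariant analytic subbundle $\Delta$ with a norm $F$. Let $d_F(x,y)$ be the infimum of $\int F(\dot\gamma)$ over the $\mathbf g$-Lipschitz paths from $x$ to $y$ tangent to $\Delta$.

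By \eqref{liminf} and compactness of the unit sphere of $\mm$, there is $c$ such that $d_{\mathbf g}(p,x)\le c\,d(p,x)$ for $x$ near $p$. By transitivity of $\fG$ and local homogeneity, $d_{\mathbf g}\le c\,d$ locally on $X$. A path parametrized by $d$-arclength is therefore $\mathbf g$-Lipschitz, and \eqref{liminf} gives $F(\dot\gamma)\le1$ wherever $\dot\gamma$ exists. Hence $d_F\le d$.

Conversely, let $\gamma:[0,1]\to X$ be a short Lipschitz path starting at $p$ and tangent to $\Delta$. Write $\gamma(t)=a(t)(p)$ with $a(t)\in\exp(\mm)$. Then $u:=a^{-1}\dot a$ takes values in the subspace $\{F<\infty\}$ of $\mg$, and $F(u)=F(\dot\gamma)$. The inequality $d(p,a(1)(p))\le\int F(u)$ holds for piecewise constant $u$ by the triangle inequality, and in general by approximation in $L^1$. Subdividing paths and using local homogeneity, we get $d\le d_F$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{sec:C}

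Let $X$ be a locally homogeneous space of any dimension. We keep \eqref{cover}, use (UC) from Proposition \ref{UChom}, and put $s:=R/8$. Since Section \ref{sec:paths} is no longer available, we construct a compact group which absorbs the loss of radius in \eqref{prod}.

Haar's construction gives a Borel measure $\mu$ on $X$ which is finite on compact sets, positive on nonempty open sets and preserved by local isometries. Indeed, for a compact set $A$, let $\nu_j(A)$ be the largest cardinality of a $1/j$-separated subset of $(A,d)$. Fix a compact neighborhood $A_0$ of $p$ and take an ultralimit of $\nu_j(A)/\nu_j(A_0)$. By local homogeneity, every compact set is a finite union of compact sets which are isometric to subsets of any given nonempty open set. So the limit is finite, and positive when $A$ has interior points. It is an invariant content, and we let $\mu$ be the induced measure \cite[Sec 53]{Ha}.

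For $0<\e<s/10$, let $Q_\e$ be the set of all isometries of a ball $B(y,6s)$ onto itself, with $y\in B(p,s)$, all of whose powers move every point by at most $\e$. By restriction, $Q_\e$ is a symmetric subset of $\cI_{5s}$ containing $e$.

\begin{lemma}\label{trap}
For some $\e$, all products $w$ of elements of $Q_\e$ satisfy $|w|<s/10$.
\end{lemma}

\begin{proof}
Write $O_m:=Q_\e^m(p)$ for the set of images of $p$ under products of $m$ elements. These sets increase with $m$.

\emph{Step 1. For each $\rho\in(0,s)$, if $\e$ is small enough, then for all $m\ge1$}
\begin{equation}\label{slow}
O_m\subset B(p,s)\quad\Longrightarrow\quad O_{2m}\subset\{x:\delta(x,O_m)<\rho\}.
\end{equation}
Note that $O_{2m}\subset B(p,2s)$ by \eqref{prod} and \eqref{noloss}. Put
\begin{gather*}
U_j:=\{x:\delta(x,O_j)<\rho/2\},\qquad\psi:=\frac1m\sum_{j=0}^{m-1}\mathbf 1_{U_j},\\
\phi(x):=\int\max\{0,\rho/2-\delta(x,y)\}\,\psi(y)\,d\mu(y).
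\end{gather*}
Then $\phi(x)=0$ if $\delta(x,O_m)\ge\rho$. Since $\psi=1$ on $U_0$, the number $\phi(p)>0$ depends only on $\rho$.

Let $q\in Q_\e$. As $q^{\pm1}(U_j)\subset U_{j+1}$ for $j<m$, we have $|\psi\circ q-\psi|\le1/m$ on $B(p,4s)$. By invariance of $\mu$, the function $\theta:=\phi\circ q-\phi$ is given on $B(p,3s)$ by the integral above, with $\psi\circ q-\psi$ in place of $\psi$. So it is $(v/m)$-Lipschitz there, where $v:=\mu(B(p,4s))$.

For $x\in B(p,2s)$, the sums $\sum_{j=0}^{l}\theta(q^j(x))$ telescope, so they are bounded in $l$. Each term differs from $\theta(x)$ by at most $v\e/m$. Hence $|\theta(x)|\le v\e/m$. It follows that $\phi\ge\phi(p)-2v\e$ on $O_{2m}$, which proves \eqref{slow} when $2v\e<\phi(p)$.

\emph{Step 2.} Suppose that the lemma fails for $Q_i:=Q_{\e_i}$, with $\e_i\to0$. Let $m_i$ be the largest $m$ such that $Q_i^m(p)\subset B(p,s/10)$. Below, limits and the words ``almost all'' refer to a fixed nonprincipal ultrafilter.

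Let $k=(k_i)$ satisfy $1\le k_i\le m_i$ for almost all $i$. Repeated use of \eqref{slow} shows that, for each fixed $l\geq1$, the Hausdorff distance between $Q_i^{lk_i}(p)$ and $Q_i^{k_i}(p)$ tends to $0$. In particular $Q_i^{lk_i}\subset\cI_{4s}$ for almost all $i$, by \eqref{noloss}. Let $\fH(k)\subset\cI_{4s}$ be the closure of the set of limits of sequences $w_i\in Q_i^{lk_i}$, where $l$ is arbitrary but independent of $i$. This is a compact group, and its orbit through $p$ is the Hausdorff limit of $Q_i^{lk_i}(p)$, for any $l$. It is a subgroup of $\fH:=\fH((m_i))$.

By maximality of $m_i$, the orbit $\fH(p)$ is not a point. So there is a closed normal subgroup $\fN\subset\fH$ with Lie quotient such that
$$\tau:=\max_{h\in\fH}\delta(h(p),\fN(p))>0.$$
For $0<\sigma<\tau$, let $k_i(\sigma)$ be the largest $k\le m_i$ such that $\delta(x,\fN(p))\le\sigma$ for all $x\in Q_i^k(p)$. Then $1\le k_i(\sigma)<m_i$ for almost all $i$. The groups $\fH_\sigma:=\fH(k(\sigma))$ increase with $\sigma$. Describing their orbits with $l=1$ and with $l=2$, we find
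$$\max_{h\in\fH_\sigma}\delta(h(p),\fN(p))=\sigma.$$
But $\delta(h(p),\fN(p))$ depends only on the coset $\fN h$. So the images of $\fH_{\tau/2},\fH_{\tau/3},\dots$ form a strictly decreasing sequence of closed subgroups of the compact Lie group $\fH/\fN$, which is impossible.
\end{proof}

Fix such an $\e$. By \eqref{noloss}, the closure of the set of all products of elements of $Q_\e$ is a compact group $\fT\subset\cI_{4s}$, and $|w|\le s/10$ for $w\in\fT$.

\begin{prop}\label{normal}
There are radii $6s\le t'<t\le7s$ and a closed subgroup $\fS\subset\fT$ such that, with $\eta:=\min\{t-t',\eta_0/2,s/10\}$,
$$\fK_{t'}\subset\fK_t\,\fS\qquad\text{and}\qquad f\,\fS f^{-1}=\fS\ \text{ for all $f\in\cI_t$ with $|f|<\eta$}.$$
\end{prop}

\begin{proof}
Choose a closed normal subgroup $\fN\subset\fK_{6s}$ with Lie quotient which moves every point by at most $\e$. The images of the groups $\fK_t$ in $\fK_{6s}/\fN$ decrease as $t$ increases, so they coincide for two radii $t'<t$ in $[6s,7s]$. Then $\fK_{t'}=\fK_t\fN'$, where $\fN':=\fN\cap\fK_{t'}$ is normal in $\fK_{t'}$.

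For $y\in B(p,2\eta)$, choose $g\in\cI_{t'}$ with $g(p)=y$ and put $\fN_y:=g\fN'g^{-1}$. By normality this group does not depend on $g$. It is contained in $Q_\e$, so it is a subgroup of $\fT$. For $y\in B(p,\eta)$ and $0<\sigma\le\eta$, let $\fS(y,\sigma)$ be the closed subgroup of $\fT$ generated by the $\fN_z$ with $z\in B(y,\sigma)$. We set $\fS:=\fS(p,\eta)$. It contains $\fN'$, which gives the first assertion.

Let $P:=\{f\in\cI_t:|f|<\eta\}$ and $c_f(w):=fwf^{-1}$. If $f\in P$ and $g\in\cI_R$ with $|g|<\eta$, then $fg\in\cI_{t'}$. Hence $c_f(\fN_z)=\fN_{f(z)}$ for $z\in B(p,\eta)$, and
\begin{equation}\label{conj}
c_f(\fS(p,\sigma))=\fS(f(p),\sigma).
\end{equation}

Let $\pi$ be a representation of $\fT$. As $\sigma\downarrow0$, the compact Lie groups $\pi(\fS(y,\sigma))$ stabilize to a group $\fL(y)$. It follows that $\fL(z)\subset\fL(y)$ for $z$ near $y$. On the other hand, the representations $\pi\circ c_f$ of $\fS$ depend continuously on $f\in P$. By the orthogonality relations for characters, their equivalence class is locally constant. By \eqref{conj}, so is the isomorphism type of
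$$\fL(f(p))=\bigcap_{\sigma}\pi\big(c_f(\fS(p,\sigma))\big).$$
Since $P\to B(p,\eta)$ is a closed surjection, the isomorphism type of $\fL(y)$ is locally constant in $y$. A compact Lie group is not isomorphic to a proper closed subgroup, so $\fL(y)$ itself is locally constant. It is therefore equal to a fixed group $\fL$ on the connected set $B(p,\eta)$.

Now $\pi(\fN_z)\subset\fL(z)=\fL$ for all $z\in B(p,\eta)$. Hence $\pi(\fS(y,\sigma))=\fL=\pi(\fS)$ whenever $B(y,\sigma)\subset B(p,\eta)$. As $\pi$ is arbitrary, $\fS(y,\sigma)=\fS$ for all such balls. Taking $\sigma$ small in \eqref{conj} gives $c_f(\fS)=\fS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $0\le\lambda<\eta$ consider the compact set
$$Z_\lambda:=\{fw:\ f\in\cI_t,\ |f|\le\lambda,\ w\in\fS\}\subset\cI_{4s}.$$
It does not change if $\cI_t$ is replaced by $\cI_{t'}$. Indeed, by \eqref{cover}, every $f\in\cI_{t'}$ with $|f|\le\lambda$ equals $gk$, with $g\in\cI_R$ and $k\in\fK_{t'}\subset\fK_t\fS$. Therefore \eqref{prod} and Proposition \ref{normal} give
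$$Z_\lambda^{-1}=Z_\lambda,\qquad Z_\lambda Z_{\lambda'}\subset Z_{\lambda+\lambda'}\quad\text{if }\lambda+\lambda'<\eta.$$

We claim that $Z_{\eta/4}$ is a neighborhood of $e$ in $Z_{\eta/2}$. Let $f_iw_i\to e$ in $Z_{\eta/2}$. Along a subsequence, $f_i\to f$ in $\cI_t$ and $w_i\to w$, so that $f=w^{-1}\in\fS\subset Z_0$. For large $i$ we have $f^{-1}f_i\in\cI_{t'}$ and $|f^{-1}f_i|\le\eta/4$. Thus $f_iw_i=f\,(f^{-1}f_i)w_i\in Z_0Z_{\eta/4}\subset Z_{\eta/4}$, which proves the claim.

Hence a small symmetric open neighborhood $\fG$ of $e$ in $Z_{\eta/2}$ is an effective locally compact local group of isometries. To see that it is transitive, let $x_i\to p$ and write $x_i=f_i(p)$ with $f_i\in\cI_R$. Along a subsequence $f_i\to k\in\fK_R$. Then $f_ik^{-1}\to e$ in $\fG$ and $f_ik^{-1}(p)=x_i$.

Restrict $\fG$ as in Theorem \ref{H5}(a), and let $\fN_i$ be the compact normal subgroups given there. Choose a symmetric neighborhood $\cU$ of $e$ with $\cU^3\subset\fG$, and $\lambda\in(0,s)$ with $B(p,2\lambda)\subset\cU(p)$. Dropping finitely many terms, we may assume that $\fN_1\subset\cU$ and $|a|<\lambda$ for $a\in\fN_1$. Then
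$$\Omega:=\bigcup_{a\in\fN_1}B(a(p),\lambda)$$
is open, connected and $\fN_1$-invariant. Each $\Omega/\fN_i$, with the $d$-distance between orbits, is a space. The orbits are compact and their diameters tend to $0$ uniformly, so $\Omega$ is the inverse limit of these spaces.

Each $a\in\cU$ normalizes $\fN_i$, so its restriction to $\Omega\cap a^{-1}(\Omega)$ induces a local isometry of $\Omega/\fN_i$. Since $\Omega\subset\cU(p)$, this quotient is locally homogeneous. The local Lie group $\fG/\fN_i$ acts transitively on it near the image of $p$, so it is a manifold by Lemma \ref{chart}, and Theorem \ref{B} applies. If $d$ is a length distance, the distance of $\Omega/\fN_i$ agrees locally with its induced length distance. The latter is sub-Finsler, again by Theorem \ref{B}.
\end{proof}

\end{document}
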